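\documentclass[leqno,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\J}{\mathcal{J}}

\begin{document}

\title{A simple construction of absolutely normal numbers\\ with small discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Aistleitner, Becher, Scheerer and Slaman constructed a real number $x$ for which
$(b^jx \bmod 1)_{j\geq 0}$ has discrepancy $\mathcal{O}(N^{-1/2})$ in every integer
base $b\geq 2$. We give a short proof of their theorem. The binary digits of $x$ are
chosen by a greedy rule, and the only probabilistic estimate needed is the fourth
moment of a sum of independent variables. The rule runs in polynomial time, whereas
the original algorithm takes exponential time.
\end{abstract}

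\section{Introduction and statement of results}

The distance from uniform distribution of the first $N$ terms of a sequence
$(x_j)_{j\geq 0}$ in $[0,1)$ is measured by the discrepancy
\[
D_N((x_j)_{j\geq 0})=\sup_{0\leq\alpha<\beta\leq 1}
\left|\frac{\#\{0\leq j<N:\ x_j\in[\alpha,\beta)\}}{N}-(\beta-\alpha)\right|.
\]
Let $\{y\}$ be the fractional part of $y$. A real number $x$ is normal to base $b$ when
the discrepancy of $(\{b^jx\})_{j\geq 0}$ tends to zero, and absolutely normal when this
happens for every integer $b\geq 2$. Our result is as follows.

\begin{theorem}\label{th:main}
There exists an absolutely normal number $x$ which satisfies, for every integer
$b\geq 2$ and all $N\geq N_0(b)$,
\[
D_N((\{b^jx\})_{j\geq 0})\leq\frac{C_b}{\sqrt N},
\qquad\text{where}\quad C_b=1700\,b^{3/4}\sqrt{\log_2 b}<3433\,b .
\]
The first $N$ binary digits of $x$ can be computed with a number of bit operations
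that is polynomial in $N$.
\end{theorem}

With the constant $3433\,b$ and exponentially many operations, this is the main theorem
of Aistleitner, Becher, Scheerer and Slaman~\cite{ABSS}. They left open whether
polynomial time is possible, and we know of no earlier answer.

Numbers with such a small discrepancy form a null set. Indeed, by the law of the iterated
logarithm of G\'al and G\'al~\cite{Gal}, Philipp~\cite{Philipp} and
Fukuyama~\cite{Fukuyama}, for almost every $x$ the discrepancy is infinitely often of
order $\sqrt{(\log\log N)/N}$.

To prove Theorem~\ref{th:main} we bisect the unit interval repeatedly. Each time we keep
the half on which a weighted sum of fourth powers of counting errors has the smaller
mean. The main point is that a counting error over a long range of indices,
\emph{averaged over the current interval}, is essentially a partial sum at the limit
point $x$. If the interval has length about $b^{-N}$, then the terms with $j\geq N$
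average out, while for all but logarithmically many $j<N$ the point $b^jy$ hardly
moves as $y$ runs through the interval. Thus, by keeping the mean small at every step,
we control all $N$ and all $b$ without ever estimating a maximum over partial sums.

This makes most of the machinery of~\cite{ABSS} unnecessary. We do not need Bernstein's
inequality, Philipp's decomposition of partial sums into dyadic pieces, exceptional sets
and their binary coverings, or index blocks that depend on the base and are separated by
gaps. We do take four ideas from that paper: nested binary intervals with index blocks
of doubling length, the use of periodicity to pass to a subinterval, the splitting of
indices into residue classes to gain independence, and the decomposition of $[0,\alpha)$
along the digits of $\alpha$. The last of these goes back to~\cite{Gal,Philipp}, and its
combination with fourth moments is familiar from Kolmogorov's continuity criterion.
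The bisection rule is the method of conditional expectations of Erd\H{o}s and
Selfridge~\cite{ES}.

Before~\cite{ABSS}, the smallest discrepancy achieved by a construction of an absolutely
normal number was Levin's $\mathcal{O}((\log N)^3/\sqrt N)$; see~\cite{Levin79} and the
comparison in~\cite{Scheerer}. Polynomial-time constructions, without a discrepancy
bound of this strength, were given by Becher, Heiber and Slaman~\cite{BHS}, by Figueira
and Nies~\cite{FN} and by Lutz and Mayordomo~\cite{LM}. The last two also choose digits
so as to keep small a single martingale that accounts for all bases. Pulari~\cite{Pulari}
recently used a greedy rule of the same kind to compute finite-state independent normal
sequences. For one fixed base Levin~\cite{Levin99} obtained the much smaller discrepancy
$\mathcal{O}((\log N)^2/N)$. Our argument does not address the questions of Korobov and
Bugeaud, recorded in~\cite{ABSS}, on the optimal order in one base and in all bases.

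\section{Definitions and lemmas}\label{sec:def}

Throughout, $b\geq 2$ and $h\geq 1$ are integers, and \emph{the letter $M$ ranges over
the powers of two} $1,2,4,\dots$ Lebesgue measure is denoted by $\mu$, and
$\E_I\,g=\mu(I)^{-1}\int_I g(y)\,dy$ is the mean of $g$ over an interval $I$.

We regard $[0,1)$ as a circle. An \emph{arc} is an interval $[\alpha,\beta)$ with
$0\leq\alpha\leq\beta\leq 1$, or the complement of one. For an arc $A$ we define the
following functions of a real variable $y$:
\[
f_A(y)=\mathbf 1_A(\{y\})-\mu(A),\qquad
S_{b,M,A}(y)=\sum_{M\leq j<2M}f_A(b^jy).
\]
For $\alpha\in[0,1)$ let $\alpha_h=\lfloor b^h\alpha\rfloor/b^h$ be its truncation to $h$
digits in base $b$, let $\alpha_0=0$, and put
\[
\J_{b,h}=\big\{[\alpha_{h-1},\alpha_h):\ \alpha\in[0,1)\big\}.
\]
This family has at most $b^h$ members. They have length less than $b^{1-h}$, and their
endpoints are multiples of $b^{-h}$.

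\begin{lemma}\label{lem:moment}
If $b^h\leq M$, $J\in\J_{b,h}$, and $I$ is an interval of length $2^{-M}$, then
\[
\E_I\,S_{b,M,J}^4\leq 8h^3M^2b^{2-2h}.
\]
\end{lemma}

\begin{proof}
Write $S=S_{b,M,J}$ and $p=b^{1-h}$. The function $S$ has period $b^{-M}\leq\mu(I)$.
So $I$ can be covered by whole periods of total length at most $2\mu(I)$, and
$\E_IS^4\leq 2\,\E_{[0,1]}S^4$.

Split $S=T_1+\dots+T_h$ according to the residue of $j$ modulo $h$, and let $m_r$ be the
number of terms of $T_r$. The term $f_J(b^jy)$ depends only on the base $b$ digits of $y$
in places $j+1,\dots,j+h$. Hence the terms of each $T_r$ are independent random variables
on $[0,1]$. They have mean zero, and their second and fourth moments are at most $p$.
As $m_r\leq M$ and $Mp\geq 1$, expanding the fourth power gives
\[
\E_{[0,1]}T_r^4\leq m_rp+3m_r^2p^2\leq 4m_rMp^2 .
\]
The lemma follows because $S^4\leq h^3\sum_rT_r^4$ and $\sum_r m_r=M$.
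\end{proof}

We collect these fourth powers in the finite sums
\[
P_M=\frac1M\sum_{b,h:\ b^h\leq M}\frac{(3/2)^h}{b^3}\sum_{J\in\J_{b,h}}S_{b,M,J}^4,
\qquad\quad
\Phi_n=\sum_{M\leq n}P_M\quad(n\geq 0).
\]
For an interval $I$ of length $2^{-M}$, Lemma~\ref{lem:moment} and the inequality
$b^{-h-1}\leq 2^{1-h}b^{-2}$ give
\begin{equation}\label{eq:block}
\E_IP_M\leq 8M\sum_{b,h}\frac{h^3(3/2)^h}{b^{h+1}}
\leq 16M\underbrace{\sum_{b\geq 2}b^{-2}}_{<\,2/3}\
\underbrace{\sum_{h\geq 1}h^3(3/4)^h}_{=\,876}\leq 10^4M.
\end{equation}

\medskip\noindent\textbf{The construction.}
\emph{Let $\Omega_0=[0,1]$. Given $\Omega_n$, let $\Omega_{n+1}$ be the closed half of
$\Omega_n$ over which $\Phi_n$ has the smaller mean, taking the left half in case of a
tie. Let $x$ be the point common to all $\Omega_n$.}

\medskip
The rule ensures that $\E_{\Omega_{n+1}}\Phi_n\leq\E_{\Omega_n}\Phi_n$. Moreover
$\Phi_{n+1}=\Phi_n$ unless $n+1$ is a power of two $M$. In that case
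$\Phi_{n+1}=\Phi_n+P_M$, and \eqref{eq:block} applies to $I=\Omega_{n+1}$. Since
$\Phi_0=0$, induction yields
\begin{equation}\label{eq:invariant}
\E_{\Omega_n}\Phi_n\leq 10^4\sum_{M\leq n}M\leq 2\cdot 10^4\,n .
\end{equation}
The next lemma turns \eqref{eq:invariant} into a bound for all arcs.

\begin{lemma}\label{lem:arcs}
For every $n\geq 1$, every base $b$ and every arc $A$,
\[
\sum_{M\leq n}\big|\E_{\Omega_n}S_{b,M,A}\big|\leq 1680\,b^{3/4}\sqrt n+2b\log_2(2n).
\]
\end{lemma}

\section{Proof of Lemma~\ref{lem:arcs}}

Fix $M\leq n$ and put $K=b^{3/4}(nM)^{1/4}$. All terms of $\Phi_n$ are non-negative, so
each of them obeys the bound \eqref{eq:invariant}. As $2\cdot 10^4<12^4$, for $b^h\leq M$
and $J\in\J_{b,h}$ we get
\[
\big|\E_{\Omega_n}S_{b,M,J}\big|\leq\big(\E_{\Omega_n}S_{b,M,J}^4\big)^{1/4}
\leq 12K\,(2/3)^{h/4}.
\]
Set $g(\alpha)=\E_{\Omega_n}S_{b,M,[0,\alpha)}$, and let $H\geq 0$ be the largest integer
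with $b^H\leq M$. If $\alpha\in[0,1)$ is a multiple of $b^{-H}$, then $[0,\alpha)$ is the
disjoint union of the intervals $[\alpha_{h-1},\alpha_h)\in\J_{b,h}$ for $1\leq h\leq H$.
Since $(2/3)^{1/4}<10/11$, it follows that
\[
|g(\alpha)|\leq 12K\sum_{h\geq 1}(10/11)^h=120K .
\]
This also holds for $\alpha=1$, where $g$ vanishes. Now $g(\alpha)+M\alpha$ is
non-decreasing, being the mean number of points that fall into $[0,\alpha)$. Comparing an
arbitrary $\alpha\in[0,1]$ with the two neighboring multiples of $b^{-H}$, we obtain
\[
|g(\alpha)|\leq 120K+Mb^{-H}\leq 120K+b .
\]
For any arc $A$ the mean $\E_{\Omega_n}S_{b,M,A}$ has the form $\pm(g(\beta)-g(\alpha))$,
so its absolute value is at most $240\,b^{3/4}(nM)^{1/4}+2b$. To finish, we sum over
$M\leq n$. There are at most $\log_2(2n)$ such $M$, and
$\sum_{M\leq n}M^{1/4}\leq n^{1/4}/(1-2^{-1/4})\leq 7n^{1/4}$. \qed

\section{Proof of Theorem~\ref{th:main}}

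Fix a base $b$, an integer $N\geq 1$ and an arc $A$. Put $n=\lfloor N\log_2b\rfloor$, so
that
\[
n\geq N\qquad\text{and}\qquad b^{-N}\leq\mu(\Omega_n)<2b^{-N}.
\]
Let $B$ be the arc obtained by extending $A$ by $1/N$ at both ends (the whole circle if
the ends meet), and let $e_j$ be the mean of $f_B(b^jy)$ over $y\in\Omega_n$. We
distinguish three ranges of the index $j\geq 0$.

\begin{itemize}
\item[(i)] Let $j\leq N-\log_2(2N)$. Then $|b^jx-b^jy|<2b^{j-N}\leq 1/N$ for all
$y\in\Omega_n$. So $\{b^jx\}\in A$ implies $\{b^jy\}\in B$, and therefore
$f_A(b^jx)\leq e_j+2/N$.

\item[(ii)] There are fewer than $\log_2(2N)$ other indices $j<N$. For these we use the
trivial bound $f_A(b^jx)\leq e_j+2$.

\item[(iii)] Let $j\geq N$. The function $f_B(b^jy)$ is bounded by $1$ in absolute value,
and its integral over any interval of length $b^{-j}$ is zero. So
$|e_j|\leq b^{-j}/\mu(\Omega_n)\leq b^{N-j}$, and therefore $\sum_{j\geq N}|e_j|\leq 2$.
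\end{itemize}

The blocks $M\leq j<2M$ with $M\leq n$ are disjoint and cover the indices $1,\dots,N-1$.
Using first (i) and (ii), and then (iii) together with $e_0\leq 1$, we find
\begin{align*}
\sum_{j=0}^{N-1}f_A(b^jx)
&\leq\sum_{j=0}^{N-1}e_j+2+2\log_2(2N)\\
&\leq\sum_{M\leq n}\E_{\Omega_n}S_{b,M,B}+5+2\log_2(2N).
\end{align*}
By Lemma~\ref{lem:arcs}, this is at most $1680\,b^{3/4}\sqrt n+6b\log_2(2n)$. Replacing
$A$ by its complement changes the sign of the left-hand side, so the same bound holds for
its absolute value. Hence, for all $N\geq 1$,
\[
N\,D_N((\{b^jx\})_{j\geq 0})\leq 1680\,b^{3/4}\sqrt{N\log_2b}+6b\log_2(2N\log_2b).
\]
The right-hand side is at most $C_b\sqrt N$ once $N$ is large in terms of $b$. In
particular, $x$ is absolutely normal. Finally, $\log_2b\leq 2\sqrt b$ gives
$C_b\leq 1700\sqrt2\,b<3433\,b$.

\subsection{Computational complexity}

Being normal, $x$ is irrational, so its first $N$ binary digits are the first $N$ choices
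between left and right. The choice of $\Omega_{n+1}$ is determined by the values of
$\int_0^t\Phi_n(y)\,dy$ at the endpoints and the midpoint $t$ of $\Omega_n$. The function
$\Phi_n$ has at most $n^4$ terms, indexed by $(M,b,h,J)$. It therefore suffices to
evaluate one integral $\int_0^tS_{b,M,J}^4(y)\,dy$, with $b^h\leq M\leq n$ and
$J\in\J_{b,h}$, in time polynomial in $n$.

Call a subset of $[0,1)$ a \emph{pattern} if it is defined by prescribing some of the
first $3n$ digits in base $b$. A pattern with $s$ prescribed digits has measure $b^{-s}$.
The intersection of two patterns is found by merging their prescriptions, and it is
either empty or a pattern. For $j<2M$ the condition $\{b^jy\}\in J$ defines a disjoint
union of fewer than $b$ patterns. Thus $S_{b,M,J}$ is a linear combination of at most
$n^2$ indicator functions of patterns, the constant term included. Multiplying out, we
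write $S_{b,M,J}^4$ as such a combination with at most $n^8$ terms.

It remains to compute $\mu(Q\cap[0,t))$ for a pattern $Q$, and we may assume $t<1$. Let
$t_i$ be the truncation of $t$ to $i$ digits in base $b$. Each interval $[t_{i-1},t_i)$
with $1\leq i\leq 3n$ is a disjoint union of fewer than $b$ patterns, which we intersect
with $Q$ one at a time. The remaining interval $[t_{3n},t)$ is contained in $Q$ if
$t\in Q$, and is disjoint from $Q$ otherwise.

Altogether this takes polynomially many operations on rational numbers. These numbers
have the common denominator $(2\cdot n!)^{10n}$, and they have polynomially many bits.
This completes the proof of Theorem~\ref{th:main}. \qed

\begin{thebibliography}{99}

\bibitem{ABSS}
C.~Aistleitner, V.~Becher, A.-M.~Scheerer and T.~A.~Slaman,
On the construction of absolutely normal numbers,
\emph{Acta Arith.} 180 (2017), 333--346.

\bibitem{BHS}
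V.~Becher, P.~A.~Heiber and T.~A.~Slaman,
A polynomial-time algorithm for computing absolutely normal numbers,
\emph{Inform. and Comput.} 232 (2013), 1--9.

\bibitem{ES}
P.~Erd\H{o}s and J.~L.~Selfridge,
On a combinatorial game,
\emph{J. Combin. Theory Ser. A} 14 (1973), 298--301.

\bibitem{FN}
S.~Figueira and A.~Nies,
Feasible analysis, randomness, and base invariance,
\emph{Theory Comput. Syst.} 56 (2015), 439--464.

\bibitem{Fukuyama}
K.~Fukuyama,
The law of the iterated logarithm for discrepancies of $\{\theta^nx\}$,
\emph{Acta Math. Hungar.} 118 (2008), 155--170.

\bibitem{Gal}
I.~S.~G\'al and L.~G\'al,
The discrepancy of the sequence $\{(2^nx)\}$,
\emph{Indag. Math.} 26 (1964), 129--143.

\bibitem{Levin79}
M.~B.~Levin,
On absolutely normal numbers,
\emph{Moscow Univ. Math. Bull.} 34 (1979), 32--39.

\bibitem{Levin99}
M.~B.~Levin,
On the discrepancy estimate of normal numbers,
\emph{Acta Arith.} 88 (1999), 99--111.

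\bibitem{LM}
J.~H.~Lutz and E.~Mayordomo,
Computing absolutely normal numbers in nearly linear time,
\emph{Inform. and Comput.} 281 (2021), 104746.

\bibitem{Philipp}
W.~Philipp,
Limit theorems for lacunary series and uniform distribution mod~1,
\emph{Acta Arith.} 26 (1975), 241--251.

\bibitem{Pulari}
S.~Pulari,
Efficient constructions of finite-state independent normal pairs,
preprint, arXiv:2602.23030 (2026).

\bibitem{Scheerer}
A.-M.~Scheerer,
Computable absolutely normal numbers and discrepancies,
\emph{Math. Comp.} 86 (2017), 2911--2926.

\end{thebibliography}

\end{document}
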